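\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}

\title[Shallow Water Equations with Laplacian Viscosity]{Large Solutions of the Two-Dimensional\\ Shallow Water Equations with Laplacian Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76N10, 35B44}
\keywords{Viscous shallow water equations, large data, global strong solutions, type I singularities}

\begin{document}

\begin{abstract}
We study the two-dimensional shallow water equations in which viscosity enters the velocity equation as $\nu\Delta u$. The physical energy of this model is not known to be controlled, and the global existence theory of Orenga and P.-L. Lions requires small data. We remove the smallness assumption for circularly symmetric flows in a disc: data of any size, with swirl, rotation and dry regions allowed, give rise to a unique global strong solution. The proof rests on a differential inequality for the radial flux minus the enclosed volume. On the torus, and without symmetry, we prove that non-rotating irrotational flows of arbitrary speed are global if the volume of fluid is below a universal multiple of $\nu^2/g$. We also prove that no solution, whatever its volume and vorticity, can become singular at the self-similar rate. Global existence for all large non-symmetric data remains open.
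\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to global solutions of large amplitude for a viscous shallow water model. The model is obtained by adding a constant eddy viscosity directly to the velocity equation, as is common in ocean modeling. It reads
\begin{align}
&h_t+\Div(hu)=0,\label{mass}\\
&u_t+(u\cdot\nabla)u+fu^\perp+g\nabla h=\nu\Delta u.\label{mom}
\end{align}
Here $h\ge0$ is the depth, $u\in\R^2$ is the velocity and $u^\perp=(-u_2,u_1)$. The constants $g>0$, $\nu>0$ and $f\in\R$ are the gravity, the viscosity and the Coriolis parameter. Replacing $(t,u,h,f)$ by $(\nu t,u/\nu,gh/\nu^2,f/\nu)$, we may and do assume $g=\nu=1$.

Let us first explain why large data are a problem. In the equation for the momentum $hu$ the viscous force is $h\Delta u$. This is not a divergence, and its work has no sign, so the usual energy estimate is lost. What remains, say on the torus, is the identity
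\begin{equation}\label{energy}
\frac{d}{dt}\int\Big(\frac12|u|^2+h\log h\Big)dx+\int|\nabla u|^2dx=\frac12\int|u|^2\Div u\,dx.
\end{equation}
Its right hand side is bounded by $C\|u\|_{L^2}\|u\|_{H^1}^2$, which the dissipation absorbs only if $\|u\|_{L^2}$ is small. Moreover, the problem is critical. For $f=0$ the equations are invariant under
\begin{equation}\label{scaling}
(h,u)(t,x)\mapsto\big(\lambda^2h(\lambda^2t,\lambda x),\ \lambda u(\lambda^2t,\lambda x)\big),
\end{equation}
and this transformation preserves both $\|u\|_{L^2}$ and the volume $\int h\,dx$.

In 1995, Orenga \cite{Or} used \eqref{energy} to construct global weak solutions for small data, in a bounded domain with the boundary conditions $u\cdot n=\curl u=0$. Later, Chatelon and Orenga \cite{CO} treated non-homogeneous boundary conditions. The model is also discussed by P.-L. Lions \cite[Section 8.4]{Lions} and in the survey of Bresch \cite{Br}. To our knowledge, whether the smallness can be removed has remained open, even under symmetry.

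More is known when the viscous force is in divergence form, so that an energy inequality holds. For such models we refer to Bresch and Desjardins \cite{BD} for weak solutions, to Wang and Xu \cite{WX} for small strong solutions, and to Haspot \cite{Has2} for a class of data with large irrotational part. Recently, large circularly symmetric solutions were obtained by Huang, Meng and Zhang \cite{HMZ}, by Huang, Lei and Meng \cite{HLM} and by Li \cite{Li}. These results do not cover \eqref{mass}--\eqref{mom}.

Our goal is to replace \eqref{energy} by pointwise estimates. We solve the large data problem completely for circularly symmetric flows, and we obtain two results without symmetry. We do not solve the problem for general data.

\subsection{Setting and main results}

The domain $\Omega$ is either the torus $\T^2=\R^2/\mathbb{Z}^2$ or the disc $B_R=\{|x|<R\}$. Functions on $\T^2$ are regarded as periodic functions on $\R^2$. On $\partial B_R$ we impose either
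\begin{equation}\label{bc}
u=0,\qquad\text{or}\qquad u\cdot n=\curl u=0.
\end{equation}
We fix $p\in(4,\infty)$ and take initial data
\begin{equation}\label{data}
0\le h_0\in W^{1,p}(\Omega),\qquad u_0\in W^{2-2/p,p}(\Omega),
\end{equation}
where $u_0$ satisfies the chosen boundary condition. A \emph{strong solution} on $[0,T]$ is a solution with
\[
h\in C([0,T];W^{1,p}),\qquad u\in W^{2,1}_p:=L^p(0,T;W^{2,p})\cap W^{1,p}(0,T;L^p).
\]
Since $p>4$, the functions $h$, $u$ and $\nabla u$ are then continuous on $[0,T]\times\overline\Omega$. There is a unique strong solution on a maximal interval $[0,T^*)$ (Lemma \ref{local}).

We call the data \emph{circularly symmetric} if $h_0(Qx)=h_0(x)$ and $u_0(Qx)=Qu_0(x)$ for all rotations $Q$. This allows swirl. Our first result is the following.

\begin{theorem}\label{radial}
Let $\Omega=B_R$, with either of the conditions \eqref{bc}, and let $f\in\R$. For all circularly symmetric data \eqref{data} we have $T^*=\infty$.
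\end{theorem}

No restriction is placed on the size of $h_0$, $u_0$ or $f$, and $h_0$ may vanish. The key observation concerns the radial velocity $U$ and the accumulated volume $m=\int_0^r h\,s\,ds$. The quantity $rU-m$ satisfies a parabolic equation from which the pressure has disappeared and whose source contains $+U^2$. This positive term pays for the unknown drift in a barrier argument.

Without symmetry, irrotational flows can break down only by concentrating a definite volume.

\begin{theorem}\label{irrot}
There is a universal constant $M_*>0$ with the following property. Let $\Omega=\T^2$ and $f=0$, and let the data \eqref{data} satisfy $\curl u_0=0$. If $T^*<\infty$, then for every $\rho\in(0,1/2]$
\[
\limsup_{t\to T^*}\ \sup_x\int_{B(x,\rho)}h(t,y)\,dy>M_*.
\]
In particular, $T^*=\infty$ whenever $\int_{\T^2}h_0\,dx\le M_*$.
\end{theorem}

In the original units the last condition reads $\int h_0\,dx\le M_*\nu^2/g$. It involves neither the velocity nor the maximum of the depth.

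Finally, with no structural assumption on the data, we rule out singularities at the rate suggested by \eqref{scaling}, usually called singularities of type I.

\begin{theorem}\label{typeI}
Let $\Omega=\T^2$ and $f\in\R$, and let the data \eqref{data} be arbitrary. If $T^*<\infty$, then
\[
\limsup_{t\to T^*}\ \sqrt{T^*-t}\;\|u(t)\|_{L^\infty}=\infty.
\]
\end{theorem}

Here the main point is that, in a blow-up limit, the velocity is an average of slopes of straight lines issuing from earlier positions of the fluid. Since $\sqrt{T^*-t}$ is strictly concave, the outermost fluid cannot follow a collapsing parabola.

Several of our tools are classical. We use the transformation of Hopf \cite{Hopf} and Cole \cite{Cole}, and the effective velocity (see Haspot \cite{Has1}), whose divergence is the effective viscous flux of Hoff \cite{Ho} and Lions \cite{Lions}. Accumulated mass functions are standard in chemotaxis \cite{JL}. Bounding the density along particle paths by means of a velocity potential is familiar from Vaigant and Kazhikhov \cite{VK}. The reduction of Theorem \ref{typeI} to a Liouville theorem follows the pattern of \cite{GK,KNSS}.

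Section \ref{s:local} contains the local theory and a continuation criterion. Sections \ref{s:radial}, \ref{s:irrot} and \ref{s:typeI} contain the proofs of Theorems \ref{radial}, \ref{irrot} and \ref{typeI}, respectively, and can be read independently of each other. Throughout, $D_t=\partial_t+u\cdot\nabla$, $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, and $\bar h$ is the mean of $h$, which is constant in time.

\section{Local solutions and their continuation}\label{s:local}

We begin by recalling, without proof, the $L^p$ theory of the heat equation (see \cite{So,DHP}). Both conditions in \eqref{bc} satisfy the complementing condition.

\begin{lemma}\label{maxreg}
Let $0<T\le T_0<\infty$ and $G\in L^p((0,T)\times\Omega)$, and let $v_0\in W^{2-2/p,p}$ satisfy the boundary condition. Then the problem $v_t-\Delta v=G$, $v(0)=v_0$, with this boundary condition, has a unique solution in $W^{2,1}_p$, and
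\[
\|v\|_{W^{2,1}_p}+\sup_{t\le T}\|v(t)\|_{W^{2-2/p,p}}\le C(T_0)\big(\|v_0\|_{W^{2-2/p,p}}+\|G\|_{L^p}\big).
\]
\end{lemma}

Differentiating \eqref{mass} gives the usual transport estimate
\begin{equation}\label{transport}
\frac{d}{dt}\|h\|_{W^{1,p}}\le C\|\nabla u\|_\infty\|h\|_{W^{1,p}}+C\|h\|_\infty\|\nabla\Div u\|_p.
\end{equation}

\begin{lemma}\label{local}
For data \eqref{data} there is a unique strong solution on a maximal interval $[0,T^*)$, and $h\geq0$. If $T^*<\infty$, then $\|h(t)\|_{W^{1,p}}+\|u(t)\|_{W^{2-2/p,p}}$ is unbounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
Let $v$ lie in a large ball of $W^{2,1}_p\cap C([0,T];W^{2-2/p,p})$ and satisfy the initial and boundary conditions. Solve \eqref{mass} with velocity $v$ by characteristics, and then solve $u_t-\Delta u=G$ with $G=-(v\cdot\nabla)v-fv^\perp-\nabla h$. By \eqref{transport}, $G$ is bounded in $L^\infty(0,T;L^p)$, so it is small in $L^p((0,T)\times\Omega)$ when $T$ is small. By Lemma \ref{maxreg}, the map $v\mapsto u$ preserves the ball.

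For two inputs, $L^2$ estimates of the differences give
\[
\|\delta h\|_{L^\infty L^2}\le C\|\delta v\|_{L^1H^1},\qquad
\|\delta u\|_{L^\infty L^2\cap L^2H^1}\le C\big(\|\delta h\|_{L^2L^2}+\|\delta v\|_{L^2L^2}\big).
\]
Hence the map is a contraction in $L^\infty L^2\cap L^2H^1$ for $T$ small, depending only on the norms in \eqref{data}. The same estimates give uniqueness.
\end{proof}

By uniqueness, circular symmetry is preserved. The absolute vorticity $\zeta=\curl u+f$ satisfies
\begin{equation}\label{vort}
\zeta_t+\Div(\zeta u)=\Delta\zeta,
\end{equation}
so on the torus irrotationality is preserved when $f=0$.

For the rest of this section, either $\Omega=\T^2$, or $\Omega=B_R$ and the solution is circularly symmetric. Set
\[
a=\nabla\Delta^{-1}(h-\bar h),\qquad w=u-a,
\]
where $\Delta^{-1}$ is taken with the Neumann condition in the disc. In the disc, $a$ is radial, curl free and zero on the boundary. Thus $w$ satisfies the same boundary condition as $u$. Since $\Delta a=\nabla h$, we have
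\begin{align}
&w_t-\Delta w+(u\cdot\nabla)w=G:=-(u\cdot\nabla)a-a_t-fu^\perp,\label{weq}\\
&D_th=-h\,(h-\bar h+\Div w).\label{heq}
\end{align}
Now $a_t=-\nabla\Delta^{-1}\Div(hu)$, so elliptic regularity gives, for $1<q<\infty$,
\begin{equation}\label{Gbound}
\|\nabla a\|_q\le C\|h\|_q,\qquad \|G\|_q\le C\|u\|_\infty(1+\|h\|_q).
\end{equation}
We also have $\|a\|_{W^{2,p}}\le C\|h\|_{W^{1,p}}$, and the logarithmic inequality of Brezis--Gallouet--Wainger and Beale--Kato--Majda type \cite{BG,BW,BKM}
\begin{equation}\label{log}
\|\nabla a\|_\infty\le C(1+\|h\|_\infty)\log(e+\|h\|_{W^{1,p}}).
\end{equation}
In the disc, the explicit formula for the radial field $a$ even gives $\|\nabla a\|_\infty\le C\|h\|_\infty$.

\begin{lemma}\label{cont}
If $T^*<\infty$, then $\|h(t)\|_\infty+\|u(t)\|_\infty$ is unbounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
Suppose that $h$ and $u$ are bounded. Then $w$ and $G$ are bounded in $L^\infty(0,T^*;L^p)$. For every $\eta>0$ we have $\|(u\cdot\nabla)w\|_p\le\eta\|w\|_{W^{2,p}}+C_\eta$. Hence Lemma \ref{maxreg}, applied to \eqref{weq}, bounds $w$ in $W^{2,1}_p$ and in $L^\infty W^{2-2/p,p}$ up to $T^*$.

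By \eqref{transport}, \eqref{log} and the identity $\Div u=\Div w+h-\bar h$, the function $y=e+\|h\|_{W^{1,p}}$ satisfies
\[
y'\le C(1+\|w\|_{W^{2,p}})\,y\log y.
\]
Therefore $y$ is bounded, and $u=w+a$ is bounded in $W^{2-2/p,p}$. This contradicts Lemma \ref{local}.
\end{proof}

\section{Circularly symmetric flows}\label{s:radial}

In this section we prove Theorem \ref{radial}. We assume $T^*<\infty$ and show that $u$ and $h$ stay bounded. The constants may depend on $T^*$, $R$, $f$ and the data.

Write $r=|x|$ and $u=Ue_r+Ve_\theta$. Equation \eqref{mom} becomes
\begin{align}
&U_t+UU_r-V^2/r-fV+h_r=(U_r+U/r)_r,\label{Ueq}\\
&V_t+UV_r+UV/r+fU=(V_r+V/r)_r.\label{Veq}
\end{align}
We introduce
\[
m=\int_0^rh(t,s)\,s\,ds,\qquad Z=rU-m,\qquad \Gamma=rV+\tfrac12fr^2,
\]
and the operator
\[
\cP=\partial_t+U\partial_r-r\,\partial_r\big(r^{-1}\partial_r\,\cdot\,\big).
\]
By \eqref{mass} we have $m_t+Um_r=0$, and hence $\cP m=-rh_r$. By \eqref{Ueq} we have $\cP(rU)=U^2+V^2+frV-rh_r$. Subtracting, and treating \eqref{Veq} in the same way, we obtain
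\begin{equation}\label{key}
\cP Z=U^2+V^2+frV\ \ge\ U^2-\tfrac14f^2r^2,\qquad \cP\Gamma=0.
\end{equation}
On compact subintervals of $[0,T^*)$, both $Z$ and $\Gamma$ are $O(r^2)$ at the origin. At $r=R$ we have $Z(t,R)=-m(0,R)$, and either $\Gamma=fR^2/2$ or $\Gamma_r=fR$, according to the choice in \eqref{bc}.

We shall use the following form of the maximum principle.

\begin{lemma}\label{mp}
Let $y$ be continuous on $[0,T]\times[0,R]$ and of class $W^{2,1}_p$ away from $r=0$. Suppose that $y_t+by_r-y_{rr}+cy\ge0$, where $b,c$ are bounded away from $r=0$ and $c$ is bounded below. Suppose also that $y\ge0$ at $t=0$ and at $r=0$, and that either $y\geq0$ or $y_r\ge0$ at $r=R$. Then $y\ge0$.
\end{lemma}

\begin{proof}
After multiplying $y$ by $e^{-Ct}$ we may assume $c\ge0$. For $\eta>0$, the function $y+\eta$ is again a supersolution, and its negative part vanishes near $r=0$. We test with this negative part, apply Gronwall's lemma, and let $\eta\to0$.
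\end{proof}

\subsection{The inward velocity}

The decisive step is a bound on the inward velocity that is better than the scale invariant bound $1/r$.

\begin{lemma}\label{inward}
There are $\alpha\in(0,1]$ and $\kappa>0$ such that $U\ge-\kappa r^{\alpha-1}$ on $[0,T^*)\times(0,R]$.
\end{lemma}

\begin{proof}
Choose $K_0>0$ with $|Z(0,r)|\le K_0(r/R)^2$, and set
\[
K(t)=K_0+\tfrac14f^2R^2t,\qquad \alpha=\min\{1,4/K(T^*)\},\qquad z=K(t)(r/R)^\alpha.
\]
Then $z_t\ge f^2r^2/4$ and $\alpha z\le4$. We also have $U^2+Uz_r\ge-z_r^2/4$, whatever the value of $U$. Thus \eqref{key} gives
\[
\cP(Z+z)\ \ge\ U^2+Uz_r+\alpha(2-\alpha)\frac{z}{r^2}\ \ge\ \frac{\alpha z}{r^2}\Big(2-\alpha-\frac{\alpha z}{4}\Big)\ \ge\ 0.
\]
Moreover, $Z+z\ge0$ at $t=0$, at $r=0$ and at $r=R$. By Lemma \ref{mp}, $rU\ge Z\ge-z$. The claim follows with $\kappa=K(T^*)R^{-\alpha}$.
\end{proof}

Since $r^{\alpha-1}$ is integrable, this bound improves itself.

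\begin{lemma}\label{improve}
On $[0,T^*)\times(0,R]$ we have $U\ge-Cr$, $|V|\le Cr$ and $m\le Cr^2$.
\end{lemma}

\begin{proof}
Let $\xi(r)=\int_0^rs\exp(-\kappa s^\alpha/\alpha)\,ds$. This function is comparable to $r^2$ on $[0,R]$, and by Lemma \ref{inward}
\[
\cP\xi=(U+\kappa r^{\alpha-1})\,\xi'\ge0.
\]
Put $Y=A(1+t)\xi$. For $A$ large we have $\cP Y\ge A\xi\ge f^2r^2/4$, so $Y+Z$ and $Y\pm\Gamma$ are supersolutions by \eqref{key}. For $A$ large they also satisfy the initial and boundary inequalities of Lemma \ref{mp}. Hence $Z\ge-Cr^2$ and $|\Gamma|\le Cr^2$, which gives the first two bounds.

Along a particle path we now have $r(t)\ge e^{-Ct}r(0)$, while $m$ is constant. Therefore $m(t,r(t))\le\frac12\|h_0\|_\infty r(0)^2\le Cr(t)^2$.
\end{proof}

\subsection{Conclusion}

Let $v=Z/r=U-m/r$. Dividing the first identity in \eqref{key} by $r$, we find
\[
v_t+\Big(U-\frac1r\Big)v_r-v_{rr}+\frac{1-m}{r^2}\,v=\frac{m^2}{r^3}+\frac{V^2}{r}+fV.
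\]
By Lemma \ref{improve}, the right hand side is bounded and the coefficient of $v$ is bounded below. Also, $v=0$ at $r=0$ and $v\le0$ at $r=R$. Applying Lemma \ref{mp} to $Ae^{At}-v$ with $A$ large, we get $v\le C$. Together with Lemma \ref{improve}, this shows that $u$ is bounded.

It remains to bound $h$. Let $\varphi$ be the primitive of $U$ in $r$ that has zero mean over $B_R$. It is bounded. Integrating \eqref{Ueq} in $r$ gives
\[
\varphi_t+\tfrac12U^2+h-\Div u=\Pi+c(t),\qquad \Pi=\int_0^r\Big(\frac{V^2}{s}+fV\Big)ds,
\]
for some function $c(t)$. The function $\Pi$ is bounded by Lemma \ref{improve}. Averaging over $B_R$ shows that $c(t)$ is the mean of $\frac12U^2+h-\Pi$, so it is bounded as well. Consequently,
\[
D_t(he^\varphi)=he^\varphi\big(\tfrac12U^2-h+\Pi+c(t)\big)\le C\,he^\varphi,
\]
and $h$ is bounded. This contradicts Lemma \ref{cont}, and Theorem \ref{radial} is proved. \qed

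\section{Irrotational flows}\label{s:irrot}

We turn to Theorem \ref{irrot}. The mean of an irrotational velocity field is conserved, and we remove it by a Galilean transformation. Then $u=-2\nabla\Phi$ for a periodic function $\Phi$. After adding a function of time to $\Phi$, equation \eqref{mom} becomes $\Phi_t=\Delta\Phi+|\nabla\Phi|^2+h/2$. In terms of $\psi=e^\Phi$,
\begin{equation}\label{CH}
\psi_t=\Delta\psi+\tfrac12h\psi,\qquad u=-2\nabla\psi/\psi.
\end{equation}
Since $D_th=2h\Delta\Phi$ and $D_t\Phi=\Delta\Phi-|\nabla\Phi|^2+h/2$, we also have
\begin{equation}\label{sigma}
D_t(h\psi^{-2})=h\psi^{-2}\big(\tfrac12|u|^2-h\big).
\end{equation}

The plan is to estimate $\nabla\psi$ and $\sqrt h\,\psi$ in terms of each other. Assume that, on a time interval $[0,t_1]\subset[0,T^*)$ with $t_1\le\rho^2$,
\begin{equation}\label{smallmass}
\sup_x\int_{B(x,\rho)}h(t,y)\,dy\le M,\qquad\text{where }0<M\le\tfrac12.
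\end{equation}
Set
\[
N=\sup_{[0,t_1]}\|\nabla\psi\|_\infty,\qquad B=\sup_{[0,t_1]}\|\sqrt h\,\psi\|_\infty,
\]
and let $N_0,B_0$ be the corresponding norms at $t=0$. We may assume $N+B>0$. All constants $c$, $C$ in this section are universal.

Let $E_\sigma(z)=(4\pi\sigma)^{-1}e^{-|z|^2/4\sigma}$ be the heat kernel of $\R^2$. It satisfies
\begin{equation}\label{kernel}
|\nabla E_\sigma(z)|\le C\min\{\sigma^{-1/2},|z|^{-1}\}\,E_{2\sigma}(z).
\end{equation}
By \eqref{smallmass}, the $L^2$ norm of $h\psi$ on any disc of radius $\rho$ is at most $\sqrt MB$. Tiling the plane by squares of side $\rho$, we deduce that
\begin{equation}\label{uloc}
\|e^{\sigma\Delta}(h\psi)\|_\infty\le C\sqrt MB\,\sigma^{-1/2},\qquad 0<\sigma\le2\rho^2.
\end{equation}
For $0<\theta\le t$, Duhamel's formula reads
\begin{equation}\label{duh}
\psi(t)=e^{\theta\Delta}\psi(t-\theta)+\frac12\int_0^\theta e^{\sigma\Delta}(h\psi)(t-\sigma)\,d\sigma.
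\end{equation}
The last term is nonnegative and at most $C\sqrt{M\theta}\,B$. We also have $\|e^{\theta\Delta}\psi(s)-\psi(s)\|_\infty\le CN\sqrt\theta$. Hence, for any $\Lambda\ge N+\sqrt MB$,
\[
|\psi(t,x)-\psi(s,y)|\le C_0\Lambda\big(|x-y|+\sqrt{|t-s|}\big),\qquad C_0\geq1.
\]
Given a point $(t,x)$, we put
\[
b=\psi(t,x),\qquad \ell=\frac{b}{4C_0\Lambda}.
\]
It follows that
\begin{equation}\label{cyl}
\psi(s,y)\ge\frac b2,\quad |u(s,y)|\le\frac1\ell\qquad\text{if }\ |y-x|\le\ell,\ \ \max\{0,t-\ell^2\}\le s\le t.
\end{equation}

\subsection{The depth}

\begin{lemma}\label{depth}
We have $B\le C(B_0+N+\sqrt MB)$.
\end{lemma}

\begin{proof}
Take $\Lambda=N+\sqrt MB$ and fix $(t,x)$. By the bound on $u$ in \eqref{cyl}, the particle path through $(t,x)$ stays in that cylinder for $\max\{0,t-\ell^2\}\le s\le t$. Along this path, \eqref{sigma} shows that $q=h\psi^{-2}$ satisfies
\[
q'\le\frac{q}{2\ell^2}-\frac{b^2}{4}\,q^2.
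\]
If $t\ge\ell^2$, this gives $q(t)\le4e^{1/2}/(b\ell)^2$, regardless of the value of $q(t-\ell^2)$. If $t<\ell^2$, it gives $q(t)\le e^{1/2}q(0)\le16e^{1/2}B_0^2/b^4$. Since $(h\psi^2)(t,x)=b^4q(t)$, we get $(h\psi^2)(t,x)\le C(\Lambda^2+B_0^2)$ in both cases.
\end{proof}

\subsection{The gradient}

\begin{lemma}\label{grad}
We have $N\le N_0+C\sqrt M\log(1/M)\,(N+B)$.
\end{lemma}

\begin{proof}
Take $\Lambda=N+B$, fix $(t,x)$ with $t>0$, and differentiate \eqref{duh} with $\theta=\min\{t,\ell^2/M^2\}$.

Consider the first term. If $\theta=t$, its gradient is at most $N_0$. Otherwise we use positivity, in the spirit of Hamilton's estimate \cite{Ham}. The function $\psi_1=\psi(t-\theta)$ is positive and $N$-Lipschitz, and $e^{\theta\Delta}\psi_1(x)\le b$. Hence $\psi_1(x+z)\le b+CN\sqrt\theta+N|z|$. By the Cauchy--Schwarz inequality,
\begin{align*}
|\nabla e^{\theta\Delta}\psi_1(x)|&\le\frac{1}{2\theta}\,b^{1/2}\Big(\int E_\theta(z)|z|^2\psi_1(x+z)\,dz\Big)^{1/2}\\
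&\le C\Big(\frac{b^2}{\theta}+\frac{bN}{\sqrt\theta}\Big)^{1/2}\le C\sqrt M\Lambda,
\end{align*}
because $b/\sqrt\theta=4C_0M\Lambda$.

We split the second term into three parts. By \eqref{kernel} and \eqref{uloc}, the times $M\ell^2\le\sigma\le\theta$ contribute at most
\[
C\sqrt MB\int_{M\ell^2}^{\ell^2/M^2}\frac{d\sigma}{\sigma}\le C\sqrt M\log(1/M)\,B.
\]
For $\sigma\le\min\{\theta,M\ell^2\}$ and $|y-x|\le\ell$, \eqref{cyl} gives $h\psi\le2B^2/b\le\Lambda/\ell$. This part contributes at most
\[
C\,\frac\Lambda\ell\int_0^{M\ell^2}\sigma^{-1/2}d\sigma\le C\sqrt M\Lambda.
\]
For the same times and $|y-x|>\ell$, we use $|\nabla E_\sigma|\le C\ell^{-1}E_{2\sigma}$ and \eqref{uloc}. This part contributes at most $CMB$. Adding these bounds and taking the supremum over $(t,x)$ proves the lemma.
\end{proof}

\subsection{Conclusion}

Fix a universal $M$ so small that Lemma \ref{depth} gives $B\le C(B_0+N)$, and that Lemma \ref{grad} then gives $N\le2N_0+B_0$. Let $M_*=M/2$.

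Suppose that $T^*<\infty$ and that the conclusion of Theorem \ref{irrot} fails for some $\rho$. After moving the origin of time close to $T^*$, we may assume that $T^*\le\rho^2$ and that \eqref{smallmass} holds on $[0,T^*)$. The bounds on $N$ and $B$ do not depend on $t_1$, and $\psi\ge\min\psi(0)>0$ by \eqref{duh}. Hence $u$ and $h$ are bounded on $[0,T^*)$, contradicting Lemma \ref{cont}. The last assertion of the theorem follows by taking $\rho=1/2$. \qed

\section{Exclusion of singularities of type I}\label{s:typeI}

This section contains the proof of Theorem \ref{typeI}. We suppose that $T^*<\infty$, write $\tau=T^*-t$, and assume for a contradiction that
\begin{equation}\label{A}
\|u(t)\|_\infty\le A\,\tau^{-1/2},\qquad 0\le t<T^*.
\end{equation}
The constants may now depend on $A$, $T^*$, $f$ and the data. All estimates are meant for $t$ close to $T^*$.

First we derive scale invariant bounds and show that the vorticity leaves every parabolic neighborhood of $T^*$. Next we show that no volume concentrates at a point. Finally, we deduce that all blow-up limits vanish and that the solution stays bounded.

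\subsection{Scale invariant bounds}

The kernel of $\nabla\Delta^{-1}$ on $\T^2$ is bounded by $C/\operatorname{dist}(x,y)$. Together with conservation of volume and \eqref{Gbound}, this gives
\begin{equation}\label{aG}
\|a\|_\infty\le C\|h\|_\infty^{1/2},\qquad \|G\|_4\le C\|u\|_\infty\big(1+\|h\|_\infty^{3/4}\big).
\end{equation}

\begin{lemma}\label{bounds}
There is $\delta\in(0,1)$ such that
\begin{equation}\label{gradw}
\|\nabla w(t)\|_\infty\le C\sup_{t-\delta\tau\le s\le t}\big(\tau^{-1/2}\|w(s)\|_\infty+\tau^{1/4}\|G(s)\|_4\big).
\end{equation}
Moreover, $\|h\|_\infty+\|\nabla w\|_\infty\le C/\tau$ and $\|\nabla a\|_4\le C\tau^{-3/4}$.
\end{lemma}

\begin{proof}
Let $s_0=t-\delta\tau$ and $Y=\sup_{s_0\le s\le t}(s-s_0)^{1/2}\|\nabla w(s)\|_\infty$. For $\sigma\le1$, the operator $\nabla e^{\sigma\Delta}$ has norm at most $C\sigma^{-1/2}$ on $L^\infty$, and at most $C\sigma^{-3/4}$ from $L^4$ to $L^\infty$. Thus Duhamel's formula for \eqref{weq} gives
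\[
Y\le C\|w(s_0)\|_\infty+CA\sqrt\delta\,Y+C(\delta\tau)^{3/4}\sup_{[s_0,t]}\|G\|_4.
\]
For $\delta$ small, this is \eqref{gradw}.

Let $H(t)=1+\sup_{s\le t}(T^*-s)\|h(s)\|_\infty$. By \eqref{A}, \eqref{aG} and \eqref{gradw}, we have $\|\nabla w\|_\infty\le CH^{3/4}/\tau$. By \eqref{heq}, along particle paths the function $y=\tau h$ satisfies
\[
y'\le\frac y\tau\,\big(CH^{3/4}-y\big).
\]
Since $H$ is nondecreasing, it follows that $H\le C+CH^{3/4}$. So $H$ is bounded, and the remaining estimates follow.
\end{proof}

\begin{lemma}\label{leak}
There is $\kappa>0$ such that, for every $K$,
\[
\sup_{x_0}\int_{B(x_0,K\sqrt\tau)}|\zeta(t,x)|\,dx\le C_K\,\tau^\kappa.
\]
\end{lemma}

\begin{proof}
Let $F(r)=\int_r^\infty se^{As-s^2/4}\,ds$. A direct computation gives
\[
F''+\frac{F'}{r}+\frac r2F'+A|F'|=-2e^{Ar-r^2/4}.
\]
The quotient $F(r)/e^{Ar-r^2/4}$ is bounded, so the right hand side is at most $-\kappa F$ for some $\kappa>0$. By \eqref{A}, the function $\chi=\tau^{-\kappa}F(|x-x_0|/\sqrt\tau)$ then satisfies
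\[
\chi_t+u\cdot\nabla\chi+\Delta\chi\le0\qquad\text{on }\R^2.
\]
By Kato's inequality, $|\zeta|$ is a subsolution of \eqref{vort}. Hence $\int_{\R^2}|\zeta|\chi\,dx$ is nonincreasing. Its initial value is bounded uniformly in $x_0$.
\end{proof}

\subsection{Blow-up limits}

Given $\lambda_n\to0$ and points $x_n$, we set, for $t<0$,
\[
h_n(t,x)=\lambda_n^2h(T^*+\lambda_n^2t,\,x_n+\lambda_nx),\qquad u_n(t,x)=\lambda_nu(T^*+\lambda_n^2t,\,x_n+\lambda_nx).
\]
By Lemma \ref{bounds}, the $L^4$ norm of $\nabla u_n(t)$ on any disc of radius $\sqrt{|t|}$ is at most $C|t|^{-3/4}$. By the equation, $\partial_tu_n$ is locally bounded in $L^\infty_tW^{-1,4}_x$. Thus, along a subsequence, $u_n\to\tilde u$ locally uniformly and $h_n\rightharpoonup\tilde h$ weakly-$*$ in $L^\infty_{\rm loc}$ on $(-\infty,0)\times\R^2$. We call $(\tilde h,\tilde u)$ a \emph{blow-up limit}.

Such a limit solves \eqref{mass}--\eqref{mom} with $f=0$ in the sense of distributions. Its volume is at most that of $h_0$, and $\curl\tilde u=0$ by Lemma \ref{leak}. It satisfies
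\begin{equation}\label{limb}
|\tilde u|\le A|t|^{-1/2},\qquad 0\le\tilde h\le C|t|^{-1},
\end{equation}
and, by Morrey's inequality,
\begin{equation}\label{holder}
|\tilde u(t,x)-\tilde u(t,x')|\le C|t|^{-3/4}|x-x'|^{1/2}\qquad\text{for }|x-x'|\le\sqrt{|t|}.
\end{equation}

The next lemma is the representation by slopes mentioned in the introduction.

\begin{lemma}\label{slopes}
For every blow-up limit and every point $(t,x)$ there is a measure $\pi\geq0$ on $(0,\infty)\times\R^2$, of mass at most $1$ and absolutely continuous with respect to $\tilde h(t-\sigma,y)\,d\sigma\,dy$, such that
\[
\tilde u(t,x)=\lim_{L\to\infty}\int_{\{\sigma<L\}}\frac{x-y}{\sigma}\,d\pi(\sigma,y).
\]
Moreover, $\pi(\{\sigma\le\sigma_0|t|\})\le C\sigma_0$ for all $\sigma_0>0$.
\end{lemma}

\begin{proof}
Since $\tilde u$ is irrotational, $\tilde u=-2\nabla\Phi$ with $\Phi_t-\Delta\Phi=|\nabla\Phi|^2+\tilde h/2$. The right hand side is locally bounded, so $\Phi\in W^{2,1}_{p,\rm loc}$. Therefore $\psi=e^\Phi$ solves \eqref{CH} with $\tilde h$ in place of $h$.

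By \eqref{limb}, $\psi$ grows at most exponentially in $x$, locally uniformly in $t$. Hence \eqref{duh} holds for every $\theta>0$, and in particular $e^{\theta\Delta}\psi(t-\theta)\le\psi(t)$. With $E_\sigma$ the heat kernel, define
\[
d\pi=\frac{E_\sigma(x-y)\,(\tilde h\psi)(t-\sigma,y)}{2\psi(t,x)}\,d\sigma\,dy.
\]
By \eqref{duh}, its mass is at most $1$. The bound on $\pi(\{\sigma\le\sigma_0|t|\})$ follows from \eqref{limb} and the inequality $e^{\sigma\Delta}\psi(t-\sigma)\le\psi(t)$.

Differentiating \eqref{duh} with $\theta=L$, we obtain
\[
\tilde u(t,x)=-\frac{2\,e^{L\Delta}\nabla\psi(t-L)(x)}{\psi(t,x)}+\int_{\{\sigma<L\}}\frac{x-y}{\sigma}\,d\pi.
\]
Since $2|\nabla\psi(t-L)|\le AL^{-1/2}\psi(t-L)$, the first term has size at most $AL^{-1/2}$.
\end{proof}

\subsection{Non-concentration of the volume}

By \eqref{A}, every particle path $X(t)$ has a limit $X(T^*)$, and
\begin{equation}\label{paths}
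|X(t)-X(T^*)|\le2A\sqrt\tau.
\end{equation}
Let $\mu$ be the image of the measure $h_0\,dx$ under the map $X(0)\mapsto X(T^*)$.

\begin{lemma}\label{atoms}
The measure $\mu$ has no atoms.
\end{lemma}

\begin{proof}
Suppose that $\mu(\{x_0\})>0$, and take a blow-up limit with $x_n=x_0$. The particles that end at $x_0$ stay in the region $|x-x_0|\le2A\sqrt\tau$, so $\tilde h\not\equiv0$. The particles that end in a punctured disc of radius $O(\lambda_n)$ about $x_0$ have volume tending to zero. By \eqref{paths}, it follows that $\tilde h=0$ for $|x|>2A\sqrt{|t|}$.

Let $\rho_*>0$ be the least number such that $\tilde h=0$ a.e.\ in $\{|x|>\rho_*\sqrt{|t|}\}$. Take a point with $|x|=\rho_*\sqrt{|t|}$, and put $e=x/|x|$. For $\pi$-a.e.\ $(\sigma,y)$ we have $|y|\le\rho_*\sqrt{|t|+\sigma}$. Therefore
\[
\sqrt{|t|}\ \frac{(x-y)\cdot e}{\sigma}\ \ge\ -\frac{\rho_*}{1+\sqrt{1+\sigma/|t|}}.
\]
By Lemma \ref{slopes} we may choose $\sigma_0>0$, independent of the point, such that $\pi(\{\sigma\le\sigma_0|t|\})\le1/2$. The right hand side above is always at least $-\rho_*/2$. For $\sigma>\sigma_0|t|$ it is at least $-\rho_*\beta$, where $\beta=(1+\sqrt{1+\sigma_0})^{-1}<1/2$. Integrating with respect to $\pi$, we get
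\[
\sqrt{|t|}\ \tilde u\cdot e+\frac{\rho_*}{2}\ \ge\ \rho_*\Big(\frac14-\frac\beta2\Big)=:2c>0.
\]
By \eqref{holder}, there is $d\in(0,\rho_*)$ such that
\[
\sqrt{|t|}\ \tilde u\cdot\frac{x}{|x|}+\frac{|x|}{2\sqrt{|t|}}\ \ge\ c\qquad\text{in the shell }\ \rho_*-d\le\frac{|x|}{\sqrt{|t|}}\le\rho_*.
\]

Now consider
\[
I(t)=\int_{\R^2}\Big(\frac{|x|}{\sqrt{|t|}}-\rho_*+d\Big)_+\tilde h(t,x)\,dx.
\]
The continuity equation and the last inequality give
\[
I'(t)\ \ge\ \frac{c}{|t|}\int_{\rm shell}\tilde h\,dx\ \ge\ \frac{c}{d\,|t|}\,I(t).
\]
But $I$ is bounded, and $1/|t|$ is not integrable at $0$. Hence $I\equiv0$, which contradicts the minimality of $\rho_*$.
\end{proof}

\subsection{Conclusion}

By Lemma \ref{atoms} and compactness, $\sup_x\mu(B(x,r))\to0$ as $r\to0$. In view of \eqref{paths}, for every $K$,
\begin{equation}\label{nomass}
\sup_x\int_{B(x,K\sqrt\tau)}h(t,y)\,dy\to0\qquad\text{as }t\to T^*.
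\end{equation}
Thus $\tilde h=0$ in every blow-up limit, and then $\tilde u=0$ by Lemma \ref{slopes}. Since $\lambda_n$ and $x_n$ are arbitrary, this means that $\|u\|_\infty=o(\tau^{-1/2})$.

Next, we split the integral defining $a$ at the distances $\eta\sqrt\tau$ and $K\sqrt\tau$. By Lemma \ref{bounds}, \eqref{nomass} and conservation of volume,
\[
\limsup_{t\to T^*}\sqrt\tau\,\|a\|_\infty\le C(\eta+1/K)
\]
for all $\eta$ and $K$. So $\|a\|_\infty$, and with it $\|w\|_\infty$, is also $o(\tau^{-1/2})$. Then \eqref{aG} and \eqref{gradw} give $\|\nabla w\|_\infty=o(1/\tau)$, and \eqref{heq} gives $\|h\|_\infty\le C\tau^{-1/8}$.

Using \eqref{aG} and \eqref{gradw} once more, with $W(t)=\sup_{s\le t}\|w(s)\|_\infty$, we obtain
\[
\|G\|_4\le C\tau^{-5/8},\qquad \|\nabla w\|_\infty\le C\big(\tau^{-1/2}W+\tau^{-3/8}\big).
\]
For $\sigma\le1$, the operator $e^{\sigma\Delta}$ has norm at most $C\sigma^{-1/4}$ from $L^4$ to $L^\infty$. Hence the contribution of $G$ to Duhamel's formula for \eqref{weq} is bounded. For $t_0$ close to $T^*$ we get
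\begin{equation}\label{W}
W(t)\le C+\int_{t_0}^t\|u\|_\infty\|\nabla w\|_\infty\,ds\le C+\frac18\int_{t_0}^t\frac{W(s)}{T^*-s}\,ds.
\end{equation}
By Gronwall's lemma, $W\le C\tau^{-1/8}$.

It follows that $\|\nabla w\|_\infty\le C\tau^{-5/8}$, which is integrable in time. By \eqref{heq}, $h$ is bounded, and therefore so is $a$. Then $\|u\|_\infty\|\nabla w\|_\infty\le C\tau^{-3/4}$, and the first inequality in \eqref{W} shows that $w$ is bounded. Thus $h$ and $u$ are bounded on $[0,T^*)$. This contradicts Lemma \ref{cont} and completes the proof of Theorem \ref{typeI}. \qed

\medskip
To settle the large data problem on the torus in full, it remains to exclude singularities faster than \eqref{A}. The arguments above do not achieve this.

\begin{thebibliography}{99}

\bibitem{BKM} J.~T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984), 61--66.

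\bibitem{Br} D. Bresch, \emph{Shallow-water equations and related topics}, in: Handbook of Differential Equations: Evolutionary Equations, Vol. V, Elsevier, 2009, 1--104.

\bibitem{BD} D. Bresch and B. Desjardins, \emph{Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model}, Comm. Math. Phys. 238 (2003), 211--223.

\bibitem{BG} H. Brezis and T. Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980), 677--681.

\bibitem{BW} H. Brezis and S. Wainger, \emph{A note on limiting cases of Sobolev embeddings and convolution inequalities}, Comm. Partial Differential Equations 5 (1980), 773--789.

\bibitem{CO} F.-J. Chatelon and P. Orenga, \emph{On a non-homogeneous shallow-water problem}, RAIRO Mod\'el. Math. Anal. Num\'er. 31 (1997), 27--55.

\bibitem{Cole} J.~D. Cole, \emph{On a quasi-linear parabolic equation occurring in aerodynamics}, Quart. Appl. Math. 9 (1951), 225--236.

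\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, \emph{Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data}, Math. Z. 257 (2007), 193--224.

\bibitem{GK} Y. Giga and R.~V. Kohn, \emph{Asymptotically self-similar blow-up of semilinear heat equations}, Comm. Pure Appl. Math. 38 (1985), 297--319.

\bibitem{Ham} R.~S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. 1 (1993), 113--126.

\bibitem{Has1} B. Haspot, \emph{Existence of global strong solutions in critical spaces for barotropic viscous fluids}, Arch. Ration. Mech. Anal. 202 (2011), 427--460.

\bibitem{Has2} B. Haspot, \emph{Global existence of strong solution for shallow water system with large initial data on the irrotational part}, arXiv:1201.5456.

\bibitem{Ho} D. Hoff, \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations 120 (1995), 215--254.

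\bibitem{Hopf} E. Hopf, \emph{The partial differential equation $u_t+uu_x=\mu u_{xx}$}, Comm. Pure Appl. Math. 3 (1950), 201--230.

\bibitem{HLM} X. Huang, M. Lei and W. Meng, \emph{Global existence and large-time behavior of classical axisymmetric solutions to the two-dimensional viscous Saint-Venant equations and related models}, arXiv:2611.29974.

\bibitem{HMZ} X. Huang, W. Meng and X. Zhang, \emph{On global classical and weak solutions with arbitrary large initial data to the multi-dimensional viscous Saint-Venant system and compressible Navier--Stokes equations subject to the BD entropy condition under spherical symmetry}, arXiv:2512.15029.

\bibitem{JL} W. J\"ager and S. Luckhaus, \emph{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. 329 (1992), 819--824.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v{S}ver\'ak, \emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math. 203 (2009), 83--105.

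\bibitem{Li} K. Li, \emph{Global strong solutions and large-time behavior for radial compressible Navier--Stokes flow with density-dependent viscosities on a disk and in the plane}, arXiv:2611.27108.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{Or} P. Orenga, \emph{Un th\'eor\`eme d'existence de solutions d'un probl\`eme de shallow water}, Arch. Rational Mech. Anal. 130 (1995), 183--204.

\bibitem{So} V.~A. Solonnikov, \emph{On boundary value problems for linear parabolic systems of differential equations of general form}, Trudy Mat. Inst. Steklov. 83 (1965), 3--163.

\bibitem{VK} V.~A. Vaigant and A.~V. Kazhikhov, \emph{On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid}, Siberian Math. J. 36 (1995), 1108--1141.

\bibitem{WX} W. Wang and C.-J. Xu, \emph{The Cauchy problem for viscous shallow water equations}, Rev. Mat. Iberoam. 21 (2005), 1--24.

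\end{thebibliography}

\end{document}
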